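\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\E}{\mathbb{E}}

\title{Levellings and degree-boundedness for pivot-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Campbell, Davies, and Hickingbotham used the announced structure theorem for highly connected binary matroids to show that forbidding a bipartite pivot-minor and a $K_{s,s}$ subgraph bounds the average degree. We give a short proof from first principles. Its main step combines a breadth-first search with a random $2$-colouring.

The proof also gives the stronger statement, announced by Hunter, that $K_{s,s}$-free graphs of large average degree contain an induced odd subdivision of any given bipartite graph.
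\end{abstract}

\section{Introduction}

This paper gives an elementary proof that forbidding a bipartite pivot-minor makes a class of graphs degree-bounded. The \emph{pivot-minors} of a graph are the graphs that can be reached from it by pivoting edges and deleting vertices; pivoting is recalled in Section~\ref{sec:pivot}. Our graphs are finite and simple, and \emph{$F$-free} means having no subgraph, induced or not, isomorphic to $F$. The theorem that we reprove is due to Campbell, Davies, and Hickingbotham~\cite{CDH}.

\begin{theorem}\label{main}
Let $H$ be a bipartite graph. For each positive integer $s$ there is a number $f_H(s)$ such that every $K_{s,s}$-free graph of average degree greater than $f_H(s)$ has a pivot-minor isomorphic to $H$.
\end{theorem}

No such bound exists for non-bipartite $H$ and $s\ge2$, because pivoting preserves bipartiteness and $C_4$-free bipartite graphs can have arbitrarily large average degree.

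In the language of the survey by Du and McCarty~\cite{DM}, Theorem~\ref{main} says that the graphs with no $H$ pivot-minor form a \emph{degree-bounded} class. The proof in~\cite{CDH} passes to a $C_4$-free bipartite induced subgraph, and then to one of high rank-connectivity, in order to apply a matroid structure theorem announced by Geelen, Gerards, and Whittle~\cite{GGW}. The authors of~\cite{CDH} asked for a simpler proof that avoids the structure theorem. They also conjectured the next statement and observed that it implies Theorem~\ref{main}. A subdivision is \emph{odd} if all of the paths that replace edges have odd length.

\begin{theorem}\label{odd}
Let $H$ be a bipartite graph and $s$ a positive integer. Every $K_{s,s}$-free graph of sufficiently large average degree contains an induced odd subdivision of $H$.
\end{theorem}

A proof of Theorem~\ref{odd} by Hunter~\cite{Hunter} is announced in~\cite{CDH}, where it is listed as in preparation. We have not seen that proof, so we cannot compare it with ours, and we claim no priority for the statement. Our contribution is a short argument that quotes no earlier theorem.

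Without the parity condition, Theorem~\ref{odd} is a theorem of K\"uhn and Osthus~\cite{KO}; see~\cite{BBCD,GH,HMMS} for quantitative versions. The usual route to it finds an induced $1$-subdivision of a graph of large average degree, and then applies Mader's theorem~\cite{Mader} on subdivisions. This route cannot give Theorem~\ref{main}: a $1$-subdivision is a fundamental graph of a graphic matroid, so not every bipartite graph can occur among its pivot-minors. We instead borrow the scheme of Mader's proof, in which one builds nested dense subgraphs and routes one edge of $H$ at each step. Our nested subgraphs come from breadth-first levellings, a standard tool in $\chi$-boundedness~\cite{SS}. The key point is that, when one side of a $C_4$-free bipartite graph is very large and has bounded degrees, a random $2$-colouring removes all unwanted edges at the routes.

The proof has three parts. Section~\ref{sec:lop} contains the main argument, which finds odd subdivisions in these ``lopsided'' graphs. Section~\ref{sec:reduce} reduces the general case to the lopsided one. That reduction is known from work of Kwan, Letzter, Sudakov, and Tran~\cite{KLST} and McCarty~\cite{McCarty}, on which~\cite{CDH} also relies, and we include short proofs only to be self-contained. Section~\ref{sec:pivot} deduces Theorems~\ref{main} and~\ref{odd}. Section~\ref{sec:open} discusses bounds.

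\section{Lopsided graphs}\label{sec:lop}

We write $G=(A,B)$ for a bipartite graph with sides $A$ and $B$. For positive integers $k,K,D$, we call $G$ \emph{$(k,K,D)$-lopsided} if it is $C_4$-free, $|B|>D|A|$, and every vertex of $B$ has degree at least $k$ and at most $K$. Both sides of such a graph are non-empty.

Let $G'=(A',B')$ be an induced subgraph of $G$ with $A'\subseteq A$ and $B'\subseteq B$. We call $G'$ \emph{joinable} in $G$ if every two distinct vertices $u,v\in A'$ are the ends of an induced path of $G$ whose internal vertices lie outside $G'$ and have no neighbours in $G'-\{u,v\}$. Such a path has even length, since both of its ends are in $A$.

\begin{lemma}\label{lem:level}
For all positive integers $k,K,D$, every $(2k,K,2^{K^2}D+1)$-lopsided graph $G=(A,B)$ has a joinable $(k,K,D)$-lopsided induced subgraph.
\end{lemma}

\begin{proof}
Some component of $G$ is lopsided with the same parameters, so we may assume that $G$ is connected. Take a breadth-first search tree rooted at a vertex of $B$, and let $L_i$ be the set of vertices at distance $i$ from the root. Each $a\in A$ has a parent $p(a)\in B$. Let $B^*$ be the set of vertices of $B$ that are not parents, so that $|B^*|\ge|B|-|A|>2^{K^2}D|A|$.

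Colour the vertices of $A$ red or blue, independently and uniformly at random. Call $a\in A$ \emph{good} if $a$ is red and all other neighbours of $p(a)$ are blue. Call $b\in B^*$ \emph{good} if all of its neighbours are good. Thus $b$ is good exactly when
\[
N(b)\ \text{ is red}\qquad\text{and}\qquad \bigcup_{a\in N(b)}\big(N(p(a))\setminus\{a\}\big)\ \text{ is blue}.
\]
These two sets are disjoint: for $a\in N(b)$ we have $p(a)\ne b$, so $a$ is the only common neighbour of $b$ and $p(a)$. Together they have at most $K+K(K-1)=K^2$ vertices. Hence $b$ is good with probability at least $2^{-K^2}$, and we may fix a colouring in which more than $D|A|$ vertices of $B^*$ are good.

Let $A_i$ be the set of good vertices in $A\cap L_i$, and let $B_i$ be the set of good vertices of $B^*$ with at least $k$ neighbours in $A_i$. Each good vertex of $B^*$ has at least $2k$ neighbours, all good and all within two levels, so it belongs to some $B_i$. Therefore $\sum_i|B_i|>D|A|\ge D\sum_i|A_i|$, and $|B_i|>D|A_i|$ for some $i$. For this $i$, the graph $G'=G[A_i\cup B_i]$ is $(k,K,D)$-lopsided.

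To see that $G'$ is joinable, take distinct $u,v\in A_i$, and let $W$ be the set of proper ancestors of $u$ or $v$ in the tree. The graph $G[W\cup\{u,v\}]$ is connected, so it contains an induced path from $u$ to $v$. Let $w\in W$. Then $w\notin V(G')$, since $w$ lies in a level before $L_i$ and has a child. We check that $w$ has no neighbour in $G'-\{u,v\}$.
\begin{itemize}
\item If $w\in L_{i-1}$, then $w$ is $p(u)$ or $p(v)$. Its only red neighbour is $u$ or $v$, and $A_i$ is red.
\item If $w\in L_{i-2}$, then $w$ is adjacent to $p(u)$ or $p(v)$, and so is blue. The vertices of $B_i$ have only red neighbours.
\item Otherwise $w\in L_j$ for some $j\le i-3$, whereas $V(G')\subseteq L_{i-1}\cup L_i\cup L_{i+1}$.\qedhere
\end{itemize}
\end{proof}

We now apply Lemma~\ref{lem:level} once for each edge of $H$.

\begin{theorem}\label{thm:lop}
For every bipartite graph $H$ there are positive integers $K,D$ such that every $(K,K,D)$-lopsided graph contains an induced odd subdivision of $H$.
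\end{theorem}

\begin{proof}
Let $H=(X,Y)$ have $h\ge1$ vertices and edges $x_1y_1,\dots,x_my_m$, where $x_j\in X$ and $y_j\in Y$. Set $K=2^{m+1}h$ and $D=D_0$, where $D_m=h$ and $D_{j-1}=2^{K^2}D_j+1$. Given a $(K,K,D)$-lopsided graph $G_0$, Lemma~\ref{lem:level} yields induced subgraphs $G_0\supseteq G_1\supseteq\dots\supseteq G_m$ such that each $G_j$ with $j\ge1$ is $(K/2^j,K,D_j)$-lopsided and joinable in $G_{j-1}$.

The graph $G_m$ is $(2h,K,h)$-lopsided. Choose distinct vertices $b_z$, for $z\in V(H)$, in its larger side. Any two of them have at most one common neighbour. So each has at least $h$ \emph{private} neighbours in $G_m$, meaning neighbours adjacent to none of the other chosen vertices. For each $x\in X$ choose a private neighbour $a_x$ of $b_x$, and for each $j$ choose a private neighbour $u_j$ of $b_{y_j}$, with $u_1,\dots,u_m$ distinct. Let $F$ be the subgraph induced on
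\[
\{a_x:x\in X\}\cup\{b_y:y\in Y\}\cup\{u_1,\dots,u_m\}.
\]
Its only edges are $u_jb_{y_j}$ for $1\le j\le m$.

As $G_j$ is joinable in $G_{j-1}$, there is an induced path $P_j$ of even length from $a_{x_j}$ to $u_j$ in $G_{j-1}$ whose internal vertices lie outside $G_j$ and have no neighbours in $G_j-\{a_{x_j},u_j\}$. Now $G_j$ contains $F$ and all of the later paths $P_{j+1},\dots,P_m$, and the interior of every path avoids $F$. So the interiors of the paths are pairwise disjoint, and $F\cup P_1\cup\dots\cup P_m$ is an induced subgraph of $G_0$. It is an odd subdivision of $H$, in which $x_jy_j$ is replaced by $P_j$ followed by the edge $u_jb_{y_j}$.
\end{proof}

\section{Lopsided induced subgraphs}\label{sec:reduce}

This section reproves the two known lemmas that produce a lopsided induced subgraph. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$, and its \emph{degeneracy} is the least such $d$. The vertices of a $d$-degenerate graph $G$ can be ordered so that each has at most $d$ later neighbours, and so $|E(G)|\le d|V(G)|$. A graph of degeneracy $d$ has an induced subgraph whose minimum degree and degeneracy both equal $d$.

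The first lemma is due to McCarty~\cite{McCarty}. We keep the induction on neighbourhoods used there and in~\cite{DKMR}, but a count of pairs with many common neighbours replaces the appeal to F\"uredi's theorem on hypergraphs.

\begin{lemma}\label{lem:bip}
For all positive integers $K,D,s,t$, there is a bound on the degeneracy of the bipartite graphs $G=(A,B)$ that have no $(K,K,D)$-lopsided induced subgraph and in which no $s$ vertices of $A$ have $t$ common neighbours.
\end{lemma}

\begin{proof}
Fix $K,D$ and use induction on $s+t$. The hypothesis is symmetric in $(A,s)$ and $(B,t)$. If $s=1$ or $t=1$, then one side has bounded degrees and we are done. Otherwise, let the positive integer $c$ be a bound for both $(s-1,t)$ and $(s,t-1)$. Suppose that the degeneracy $d$ of $G$ is sufficiently large in terms of $c,K,D$. We may assume that $G$ has minimum degree $d$ and, by symmetry, that $|B|\ge|A|$. Then $|E(G)|\le2d|B|$, so at least half of the vertices of $B$ have degree between $d$ and $4d$.

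Call a pair of distinct vertices of $A$ \emph{heavy} if they have at least $2c$ common neighbours. Given $a\in A$, let $W$ be the set of vertices that form a heavy pair with $a$. No $s-1$ vertices of $W$ have $t$ common neighbours in $N(a)$, so $G[W\cup N(a)]$ is $c$-degenerate. Its number $e$ of edges thus satisfies $2c|W|\le e\le c|W|+c\deg(a)$, which gives $e\le2c\deg(a)$. Summing over $a$, there are at most $2c|E(G)|\le4cd|B|$ paths $aba'$ whose ends form a heavy pair.

Form $A'$ by keeping each vertex of $A$ independently with probability $p=1/(8d)$. Let $B'$ be the set of vertices of $B$ that have exactly $K$ neighbours in $A'$, no two of which form a heavy pair. A vertex of $B$ of degree between $d$ and $4d$ has exactly $K$ neighbours in $A'$ with probability at least $\binom dKp^K(1-p)^{4d}\ge q$, where $q=(8K)^{-K}/2$. Hence
\[
\E|B'|\ge\frac q2|B|-4cd|B|p^2\ge\Big(\frac q2-\frac cd\Big)|B|,\qquad\text{while}\qquad \E|A'|\le\frac{|B|}{8d}.
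\]
Since $d$ is large, some outcome has $|B'|>cK^2D|A'|$. Each vertex of $B'$ shares two or more neighbours in $A'$ with at most $2c\binom K2<cK^2$ other vertices of $B'$. So we can greedily choose $B''\subseteq B'$ with $|B''|\ge|B'|/(cK^2)>D|A'|$ such that $G[A'\cup B'']$ is $C_4$-free. This graph is $(K,K,D)$-lopsided, a contradiction.
\end{proof}

The second lemma is due to Kwan, Letzter, Sudakov, and Tran~\cite{KLST}. The proof is their sampling argument, arranged so that triangles need no separate treatment.

\begin{lemma}\label{lem:gen}
For all integers $k\ge1$ and $r\ge2$, there is a bound on the degeneracy of the $K_r$-free graphs $G$ whose bipartite induced subgraphs are all $k$-degenerate.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=2$ being trivial. Let $c$ be a bound for $r-1$, so that every neighbourhood in $G$ induces a $c$-degenerate graph. Suppose that the degeneracy $d$ of $G$ is sufficiently large in terms of $c,k$. We may assume that $G$ has minimum degree $d$. Order its $n$ vertices so that each has at most $d$ later neighbours. For each vertex $v$, choose a set $N^+(v)$ of exactly $d$ neighbours that includes all of the later ones. Each $N^+(v)$ spans at most $cd$ edges.

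Let $\ell=100k$, and form $X$ by keeping each vertex independently with probability $p=1/(2\ell d)$. Define
\[
A=\{v\in X:N^+(v)\cap X=\emptyset\},\qquad Y=\{v\in V(G):|N^+(v)\cap X|\ge\ell\},
\]
and let $Z$ be the set of vertices of $Y$ with at least $\ell$ neighbours in $A$. The set $A$ is independent. Every vertex lies in $Y$ with the same probability $q$, and $q\ge\binom d\ell p^\ell(1-p)^d\ge(2\ell^2)^{-\ell}/2$, a bound that does not depend on $d$.

We first show that $\E|Z|\ge qn/4$. Fix $v$ and reveal $X\cap N^+(v)$. With probability at least $q-cdp^2\ge q/2$, this is an independent set with at least $\ell$ vertices. In that case fix $\ell$ of them. They all lie in $A$ unless $X$ contains one of at most $\ell d$ unrevealed vertices, which has probability at most $\ell dp=1/2$. So $v\in Z$ with probability at least $q/4$.

Next we count the edges inside $Y$. If $u,v\in Y$, then either $X$ meets $N^+(u)\cap N^+(v)$, or $X$ has at least $\ell$ vertices in each of the disjoint sets $N^+(u)$ and $N^+(v)\setminus N^+(u)$. Hence
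\[
\E|E(G[Y])|\le\sum_{u}\sum_{v\in N^+(u)}\big(p|N^+(u)\cap N^+(v)|+q^2\big)\le n(2cdp+dq^2)\le2dq^2n.
\]

Finally, keep each vertex of $Z$ independently with probability $\theta=1/(16dq)$, and delete one end of each surviving edge. This leaves an independent set $B\subseteq Z$ with
\[
\E|B|\ge\theta\cdot\frac{qn}4-\theta^2\cdot2dq^2n=\frac n{128d}>pn\ge\E|A|.
\]
Fix an outcome with $|B|>|A|$. Every vertex of $B$ has at least $\ell$ neighbours in the independent set $A$. So $A\cap B=\emptyset$, and $G[A\cup B]$ is bipartite with at least $\ell|B|>k|A\cup B|$ edges. It is therefore not $k$-degenerate, a contradiction.
\end{proof}

\section{Pivot-minors and odd subdivisions}\label{sec:pivot}

\begin{proof}[Proof of Theorem~\ref{odd}]
Take $K,D$ from Theorem~\ref{thm:lop}, and let $G$ be a $K_{s,s}$-free graph with no induced odd subdivision of $H$. Then $G$ has no $(K,K,D)$-lopsided induced subgraph. By Lemma~\ref{lem:bip} with $t=s$, all bipartite induced subgraphs of $G$ are $k$-degenerate for some $k\ge1$ that depends only on $H$ and $s$. As $G$ is $K_{2s}$-free, Lemma~\ref{lem:gen} bounds its degeneracy, and hence its average degree, in terms of $H$ and $s$.
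\end{proof}

An edge $uv$ of a graph determines three sets of other vertices: those adjacent to $u$ but not $v$, those adjacent to $v$ but not $u$, and those adjacent to both. \emph{Pivoting} $uv$ toggles the adjacency of every pair of vertices lying in two different sets, and then exchanges the names of $u$ and $v$. The last step is the observation from~\cite{CDH} mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{odd}, it suffices to show that every odd subdivision of $H$ has $H$ as a pivot-minor. Suppose that some edge of $H$ is replaced by a path of length at least three, and let $x,u,v,y$ be the first four vertices of this path. Then $u$ and $v$ have degree two, and $x$ and $y$ are non-adjacent. The three sets determined by $uv$ are $\{x\}$, $\{y\}$, and $\emptyset$. So pivoting $uv$ and deleting $u$ and $v$ replaces the path $xuvy$ by the edge $xy$ and changes nothing else. The result is a smaller odd subdivision of $H$, and by repeating this we reach $H$.
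\end{proof}

\section{Open problems}\label{sec:open}

We have not tried to optimize the bounds. For fixed $H$, a general theorem of Gir\~ao and Hunter~\cite{GH} makes the bounds in Theorems~\ref{main} and~\ref{odd} polynomial in $s$. It is conjectured in~\cite{CDH} that $f_H$ can be taken to be linear, and our argument does not address this.

For fixed $s$, the value of $D$ in our proof of Theorem~\ref{thm:lop} is already doubly exponential in $|E(H)|$. When parity is not prescribed, Hunter, Milojevi\'c, Morawski, and Sudakov~\cite{HMMS} obtain nearly tight bounds that are polynomial in $|V(H)|$.

\begin{problem}
For fixed $s$, does Theorem~\ref{odd} hold with a bound that is polynomial in $|V(H)|$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BBCD}
R.~Bourneuf, M.~Buci\'c, L.~Cook, and J.~Davies, \emph{On polynomial degree-boundedness}, Adv. Comb. (2024), Paper No.~5.

\bibitem{CDH}
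R.~Campbell, J.~Davies, and R.~Hickingbotham, \emph{Binary matroids and degree-boundedness for pivot-minors}, arXiv:2507.23182 (2025).

\bibitem{DKMR}
D.~Dellamonica, V.~Koubek, D.~M. Martin, and V.~R\"odl, \emph{On a conjecture of Thomassen concerning subgraphs of large girth}, J. Graph Theory \textbf{67} (2011), 316--331.

\bibitem{DM}
X.~Du and R.~McCarty, \emph{A survey of degree-boundedness}, European J. Combin. (2024), 104092.

\bibitem{GGW}
J.~Geelen, B.~Gerards, and G.~Whittle, \emph{The highly connected matroids in minor-closed classes}, Ann. Comb. \textbf{19} (2015), 107--123.

\bibitem{GH}
A.~Gir\~ao and Z.~Hunter, \emph{Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree}, Int. Math. Res. Not. (2025), no.~4, rnaf025.

\bibitem{Hunter}
Z.~Hunter, \emph{Induced subdivisions of certain length}, in preparation, as cited in~\cite{CDH}.

\bibitem{HMMS}
Z.~Hunter, A.~Milojevi\'c, P.~Morawski, and B.~Sudakov, \emph{Nearly tight bounds for induced subdivisions}, arXiv:2607.06444 (2026).

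\bibitem{KO}
D.~K\"uhn and D.~Osthus, \emph{Induced subdivisions in $K_{s,s}$-free graphs of large average degree}, Combinatorica \textbf{24} (2004), 287--304.

\bibitem{KLST}
M.~Kwan, S.~Letzter, B.~Sudakov, and T.~Tran, \emph{Dense induced bipartite subgraphs in triangle-free graphs}, Combinatorica \textbf{40} (2020), 283--305.

\bibitem{Mader}
W.~Mader, \emph{Homomorphieeigenschaften und mittlere Kantendichte von Graphen}, Math. Ann. \textbf{174} (1967), 265--268.

\bibitem{McCarty}
R.~McCarty, \emph{Dense induced subgraphs of dense bipartite graphs}, SIAM J. Discrete Math. \textbf{35} (2021), 661--667.

\bibitem{SS}
A.~Scott and P.~Seymour, \emph{A survey of $\chi$-boundedness}, J. Graph Theory \textbf{95} (2020), 473--504.

\end{thebibliography}

\end{document}
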